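# An elementary proof of the Serre presentation of quasi-split ıquantum covering groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chung's Serre presentation of the quasi-split ıquantum covering groups of Kac–Moody type. All the Serre-type relations follow from one $q$-Jacobi identity. The ıdivided powers enter only through their roots, by polynomial interpolation. We quote only Gauss's $q$-binomial formula and the triangular decomposition. The proof also determines exactly which parameters are allowed, and it corrects the printed statement.

## 1. Introduction

### Previous results

Letzter [L] found presentations of ıquantum groups in finite type. Kolb [Ko] obtained a presentation in Kac–Moody type whose lower-order terms were not explicit in general. In the quasi-split case, with diagram involution $\tau$, Balagović and Kolb [BK] computed the relation between $B_i$ and $B_{\tau i}$. Chen, Lu and Wang [CLW] found the remaining *ıSerre relations*, for $\tau i=i$.

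Chung [C, Theorem 4.2] extended this presentation to quantum covering groups, which have a second parameter $\pi$ with $\pi^2=1$. His proof has four parts:

- expansions of the ıdivided powers in a PBW basis;
- a reduction of the ıSerre relations to a difficult three-parameter $q$-binomial identity from [CLW];
- the coproduct and projection computation of [BK];
- an adaptation of Kolb's structure theory.

For $\pi=1$, the simplest proof of the ıSerre relations that I know is Carlini's [Ca]. It uses the adjoint action. It rests on the PBW expansions and the annihilation theorem of Berman and Wang [BW], and on the coproduct formulas of Chen and Wang [CW]. It does not treat the other relations or their completeness.

Casper, Kolb and Yakimov [CKY] obtain the relations for $\pi=1$ in a different form, using star products and bivariate $q$-Hermite polynomials; see also [KY]. Serre relations for other classes of ıquantum supergroups are obtained in [CRZ] and [CS], using ıHopf algebras and Kolb's method respectively.

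### What is new

We prove the whole presentation, for both values of $\pi$ and both parities of ıdivided powers, directly from the defining relations of the covering group.

1. One recursion, (9) below, yields all three families of Serre-type relations.
2. For $\tau i=i$, the recursion produces a polynomial in left and right multiplication by $B_i$ that kills $B_j$. We identify it with the ıSerre polynomial by showing that both vanish on the same finite grid. This replaces the PBW expansions, the coproduct formulas and the $q$-binomial identity of the earlier proofs.
3. The conditions in [C] involving the bar involution are not needed. A single condition on the parameters, (P) below, is necessary and sufficient.

The argument uses no Hopf structure, representation theory, modified form or star product, and no earlier result about ıquantum groups.

### Borrowed ideas

The two summands of $B_j$ are also treated separately in [CLW, Ca], and our strings $u_k$ correspond to Carlini's adjoint modules. Recursions like (12) occur in [St, Z]. Encoding relations by two-variable polynomials is familiar from tridiagonal pairs [BV] and from [CKY]. Our $P_k$ are rescaled Al-Salam–Chihara polynomials, whose generating function is classical; the zeros we use are essentially Koornwinder's eigenvalues [Koo]. The filtration argument of §6 is standard [L, Ko].

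## 2. The theorem

### Notation

Let $(I,\cdot)$ be a bar-consistent super Cartan datum with parity $p:I\to\{0,1\}$. Fix an $X$- and $Y$-regular root datum, with coroots $i\in Y$ and roots $i'\in X$. Put $d_i=i\cdot i/2$ and $a_{ij}=\langle i,j'\rangle=i\cdot j/d_i$. Thus $d_i\equiv p(i)\pmod 2$, and $a_{ij}$ is even when $p(i)=1$.

The ground ring is $\mathbb K(q)^\pi=\mathbb K(q)[\pi]/(\pi^2-1)$, where $\mathbb K$ is a field of characteristic $0$. Put
$$
q_i=q^{d_i},\qquad \pi_i=\pi^{p(i)},\qquad [n]_i=\frac{(\pi_iq_i)^n-q_i^{-n}}{\pi_iq_i-q_i^{-1}},\qquad (z;v)_n=\prod_{k=0}^{n-1}(1-zv^k).
$$
Factorials and binomial coefficients are formed from the $[n]_i$. Whenever a pair $i\ne j$ is given, write
$$
a=-a_{ij},\qquad \sigma_n=(-1)^n\pi_i^{np(j)+\binom n2},\qquad
\mathsf F_{ij}(b,c)=\sum_{n=0}^{a+1}\sigma_n\begin{bmatrix}a+1\\ n\end{bmatrix}_i b^n\,c\,b^{a+1-n}.
$$
Note that $\pi_i^a=1$.

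The quantum covering group $\mathbf U$ has generators $E_i,F_i$ $(i\in I)$ and $J_\mu,K_\mu$ $(\mu\in Y)$. The $J_\mu$ and $K_\mu$ commute, are multiplicative in $\mu$, and satisfy $K_0=J_{2\mu}=1$. Conjugation by $K_\mu$ multiplies $E_i$ by $q^{\langle\mu,i'\rangle}$ and $F_i$ by $q^{-\langle\mu,i'\rangle}$. The same holds for $J_\mu$ with $\pi$ in place of $q$. With $\tilde K_i=K_{d_ii}$ and $\tilde J_i=J_{d_ii}$, the remaining relations are
$$
E_iF_j-\pi^{p(i)p(j)}F_jE_i=\delta_{ij}\frac{\tilde J_i\tilde K_i-\tilde K_i^{-1}}{\pi_iq_i-q_i^{-1}},\qquad
\mathsf F_{ij}(E_i,E_j)=\mathsf F_{ij}(F_i,F_j)=0\quad(i\neq j).
$$
Each $\tilde J_i$ is central, since every $i\cdot j$ is even.

We use the following part of the triangular decomposition [CHW, §2.3].

**(T)** Let $\mathcal W$ be a set of words in $I$ that forms a basis of the free algebra on $I$ modulo the polynomials $\mathsf F_{ij}$. Then the elements $F_\omega J_\nu K_\mu$, for $\omega\in\mathcal W$, $\nu\in Y/2Y$ and $\mu\in Y$, are linearly independent in $\mathbf U$.

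(In [CHW] one divides by the radical of a bilinear form. The standard proof applies equally to the Serre ideal, because the twisted derivations kill the Serre elements [CHW, §1.7].)

Let $\tau$ be an involution of the Cartan datum that extends to involutions of $X$ and $Y$ preserving the pairing. It preserves $d_i$, and hence $p(i)$. Put $Y^\imath=\{\mu\in Y:\tau\mu=-\mu\}$. For parameters $\varsigma_i\in\mathbb K(q)^\pi$, define
$$
\check E_i=\varsigma_iE_{\tau i}\tilde K_i^{-1},\qquad B_i=F_i+\check E_i,\qquad
Z_i=\tilde J_{\tau i}K_{d_i(\tau i-i)},\qquad W_i=\tilde K_{\tau i}^{-1}\tilde K_i^{-1}.
$$
The ıquantum covering group $\mathbf U^\imath$ is the subalgebra of $\mathbf U$ generated by the $B_i$, the $\tilde J_i$, and the $K_\mu$ with $\mu\in Y^\imath$.

If $\tau i\ne i$, put $B_i^{(n)}=B_i^n/[n]_i^!$. If $\tau i=i$ and $\varepsilon\in\mathbb Z/2$, the ıdivided powers are
$$
B_{i,\varepsilon}^{(n)}=\frac{B_i^{\,m}}{[n]_i^!}\prod_{\substack{0<r<n\\ r\equiv\varepsilon}}\Big(B_i^2-\pi_i^{r}\varsigma_iq_i[r]_i^2\tilde J_i\Big),\tag{1}
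$$
where $m\in\{0,1,2\}$ is chosen to make the degree in $B_i$ equal to $n$. All congruences are modulo $2$.

### Statement

**Theorem.** *Fix $\varepsilon_i\in\mathbb Z/2$ for each $i$, and assume*
$$
\varsigma_{\tau i}=\pi_i\varsigma_i\quad\text{whenever } a_{i,\tau i}=0.\tag{P}
$$
*Then $\mathbf U^\imath$ is presented by the generators $B_i,\tilde J_i$ $(i\in I)$ and $K_\mu$ $(\mu\in Y^\imath)$, with the following relations. First,*
$$
\begin{gathered}
\tilde J_i\text{ is central},\qquad \prod_i\tilde J_i^{\,n_i}=1\ \text{ if } n_i\in\mathbb N \text{ and }\sum_i n_id_i\,i\in2Y,\\
K_0=1,\qquad K_\mu K_{\mu'}=K_{\mu+\mu'},\qquad K_\mu B_i=q^{-\langle\mu,i'\rangle}B_iK_\mu .
\end{gathered}\tag{R1}
$$
*Next, there is one relation for each ordered pair $i\ne j$. If $\tau i\notin\{i,j\}$, it is*
$$
\sum_{n=0}^{a+1}\sigma_nB_i^{(n)}B_jB_i^{(a+1-n)}=0.\tag{R2}
$$
*If $\tau i=i$, it is*
$$
\sum_{n=0}^{a+1}\sigma_nB_{i,a+\varepsilon_i}^{(n)}B_jB_{i,\varepsilon_i}^{(a+1-n)}=0.\tag{R3}
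$$
*If $\tau i=j$, it is*
$$
\begin{aligned}
\sum_{n=0}^{a+1}\sigma_nB_i^{(n)}B_jB_i^{(a+1-n)}
=\frac{(-1)^a\pi_i^{\binom{a+1}2}}{\pi_iq_i-q_i^{-1}}\,B_i^{(a)}\Big(&q_i^{-a}(\pi_iq_i^{-2};\pi_iq_i^{-2})_a\,\varsigma_jZ_j\\
&-\pi_i(\pi_iq_i^{2};\pi_iq_i^{2})_a\,\varsigma_iZ_i\Big).
\end{aligned}\tag{R4}
$$
*Conversely, if (P) fails, then (R4) fails in $\mathbf U^\imath$.*

### Comparison with the printed statement

This is [C, Theorem 4.2], without the bar conditions on the parameters and with the following necessary corrections.

(a) Formula (1) agrees with [C, §3.2], the version used in the proof there. In [C, Definition 4.1] the factor $\pi_i$ is attached to the wrong parity. For $a=2$, relation (R3) reads
$$\mathsf F_{ij}(B_i,B_j)=\varsigma_iq_i[2]_i^2\tilde J_i(B_jB_i+\sigma_3B_iB_j),$$
and the misprint would multiply the right side by $\pi_i$.

(b) The sign in (R3) contains $\pi_i^{np(j)}$, as in [C, Proposition 4.9], rather than $\pi_i^n$. The last relation of (R1) has $q$ rather than $q_i$. The multiplicative relations among the $\tilde J_i$ are left implicit in [C]. The relation $[B_i,B_j]=0$ listed there, read as a supercommutator, is the case $a=0$ of (R2) and (R3).

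(c) The printed form of (R4) omits the parameters and some signs. Our form agrees, up to the overall sign $\sigma_{a+1}$, with the last display in the proof of [C, Proposition 4.4]. At $\pi=1$ it is the relation of [BK, CLW].

(d) In place of (P), [C] requires $\varsigma_{\tau i}=\varsigma_i$. The two conditions differ only when $\tau$ exchanges two orthogonal odd nodes $i,j$ and $\pi=-1$. There the printed condition makes the theorem false: by (2) below,
$$
B_jB_i-\pi_iB_iB_j=\frac{\varsigma_jZ_j-\pi_i\varsigma_iZ_i-(\varsigma_j-\pi_i\varsigma_i)W_i}{\pi_iq_i-q_i^{-1}},
$$
and $W_i$ is not a linear combination of $Z_i$ and $Z_j$.

Since $\mathbb K(q)^\pi\cong\mathbb K(q)\times\mathbb K(q)$, it suffices to prove the theorem for $\pi=1$ and for $\pi=-1$. From now on $\pi=\pm1$ and the ground ring is the field $\mathbb K(q)$.

## 3. An interpolation lemma

This section concerns commutative polynomials only. Let $\mathbb F$ be a field of characteristic $0$ and let $a\in\mathbb N$. Let $v,\lambda\in\mathbb F^\times$, where $v$ is not a root of unity and $\lambda^2v^a=1$. Write
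$$
S(x,y)=\prod_{k=0}^a(x-\lambda v^ky)=\sum_{n=0}^{a+1}S_nx^ny^{a+1-n}.
$$
Define $P_k\in\mathbb F[\kappa,x,y]$ by $P_{-1}=0$, $P_0=1$ and
$$
P_{k+1}=(x-\lambda v^ky)P_k-\kappa(1-v^k)(1-v^{k-1-a})P_{k-1}.
$$
In an algebraic closure of $\mathbb F(\kappa)$ choose $w,\theta$ with $w^2=v$ and $\theta^2=-\kappa$. For $r\in\mathbb Z$ put
$$
\xi_r=\theta(w^r-w^{-r}),\qquad\text{so that}\qquad \xi_{-r}=-\xi_r,\qquad \xi_r^2=-\kappa(v^r-2+v^{-r}).
$$
The $\xi_r$ are distinct, since $\xi_r-\xi_s=\theta(w^r-w^s)(1+w^{-r-s})$. With $m$ as in (1), let
$$
D_{n,\varepsilon}(x)=x^m\prod_{0<r<n,\ r\equiv\varepsilon}(x^2-\xi_r^2)\ \in\ \mathbb F[\kappa,x].
$$
We need only two evident properties of this polynomial:

- it equals $x^n$ plus terms of degree at most $n-2$ in $x$;
- it vanishes at $\xi_r$ whenever $|r|<n$ and $r\equiv\varepsilon$.

**Lemma.** *For either $\varepsilon\in\mathbb Z/2$,*
$$
P_{a+1}=\sum_{n=0}^{a+1}S_n\,D_{n,a+\varepsilon}(x)\,D_{a+1-n,\varepsilon}(y).
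$$

*Proof.* Consider the grid of points $(x,y)=(\xi_r,\xi_s)$ with
$$
r\equiv a+\varepsilon,\qquad s\equiv\varepsilon,\qquad |r|+|s|\le a .
$$

*The right side vanishes on the grid.* For each $n$, either $|r|<n$ or $|s|<a+1-n$. So every summand vanishes.

*The left side vanishes on the grid.* Since $\lambda^2=v^{-a}$, the recurrence says that $G(t)=\sum_{k\ge0}P_kt^k/(v;v)_k$ is the unique power series with $G(0)=1$ and
$$
(1-xt+\kappa t^2)\,G(t)=(1-\lambda yt+\kappa\lambda^2t^2)\,G(vt).
$$
Write $\lambda=\eta w^{-a}$ with $\eta=\pm1$. At a grid point, put
$$
\alpha=\lambda\theta w^s,\qquad \beta=-\lambda\theta w^{-s},\qquad l=\tfrac12(a+\eta r-s)\in\{0,\dots,a\}.
$$
Then $\alpha+\beta=\lambda y$, $\ \alpha\beta=\kappa\lambda^2$, and $v^l\alpha+v^{a-l}\beta=\eta\xi_{\eta r}=x$. The equation becomes
$$
(1-v^l\alpha t)(1-v^{a-l}\beta t)\,G(t)=(1-\alpha t)(1-\beta t)\,G(vt).
$$
Its solution is $G(t)=(\alpha t;v)_l\,(\beta t;v)_{a-l}$, a polynomial of degree $a$. Hence $P_{a+1}=0$ at this point.

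*The two sides are equal.* Each is $S(x,y)$ plus terms of total degree at most $a-1$ in $x,y$. So their difference $Q$ has total degree at most $a-1$ and vanishes on the grid.

Suppose $Q\ne0$. Choose $r\equiv a+\varepsilon$ with $|r|$ minimal such that $Q(\xi_r,y)\neq0$. There are at least $|r|-1$ integers $r'\equiv r$ with $|r'|<|r|$, and each $x-\xi_{r'}$ divides $Q$. Therefore $0\le\deg_yQ\le a-|r|$. But $Q(\xi_r,y)$ has the $a-|r|+1$ distinct roots $\xi_s$, for $s=|r|-a,\ |r|-a+2,\ \dots,\ a-|r|$. This is a contradiction. ∎

## 4. One recursion

Write $[b,c]_z=bc-zcb$, and put
$$
\chi_{kl}=\pi^{p(k)p(l)}q^{k\cdot l},\qquad \gamma_k=\frac{\varsigma_kq^{k\cdot\tau k}}{\pi_kq_k-q_k^{-1}}\qquad(k,l\in I).
$$
Since $\tilde K_k^{-1}F_l=q^{k\cdot l}F_l\tilde K_k^{-1}$, the commutator relation of $\mathbf U$ gives
$$
[\check E_k,F_l]_{\chi_{kl}}=\delta_{l,\tau k}\,\gamma_k(Z_k-W_k),\qquad
[F_l,\check E_k]_{\chi_{kl}^{-1}}=-\chi_{kl}^{-1}[\check E_k,F_l]_{\chi_{kl}}.\tag{2}
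$$

Fix $i\ne j$. We have
$$
\mathsf F_{ij}(F_i,F_j)=0=\mathsf F_{ij}(\check E_i,\check E_j).\tag{3}
$$
For the second equality, move all factors $\tilde K_k^{-1}$ to the right in each word. Each pair of letters $k,l$ contributes $q^{-k\cdot\tau l}$, which is symmetric in $k$ and $l$. So all words acquire the same scalar, and the claim follows from the Serre relation for $E_{\tau i},E_{\tau j}$.

The left sides of (R2)–(R4) are linear in $B_j=F_j+\check E_j$. We treat both summands at once, using either row of this table.

| | $u$ | $f$ | $e$ | $v$ | $\lambda$ |
|---|---|---|---|---|---|
| $(+)$ | $F_j$ | $F_i$ | $\check E_i$ | $\chi_{ii}=\pi_iq_i^2$ | $\chi_{ij}=\pi_i^{p(j)}q_i^{-a}$ |
| $(-)$ | $\check E_j$ | $\check E_i$ | $F_i$ | $\chi_{ii}^{-1}$ | $\chi_{ij}^{-1}$ |

In both rows $B:=B_i=e+f$ and $\lambda^2v^a=1$. Put $\lambda_k=\lambda v^k$ for $k\in\mathbb Z$. Since $\lambda_k^{-1}=\lambda_{a-k}$, the polynomial $S(x,y)=\prod_{k=0}^a(x-\lambda_ky)$ is the same in both rows.

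Gauss's formula [CHW, §1.6] states that
$$
\prod_{k=0}^a\big(1+(\pi_iq_i^2)^kz\big)=\sum_{n=0}^{a+1}\pi_i^{\binom n2}q_i^{na}\begin{bmatrix}a+1\\ n\end{bmatrix}_iz^n.
$$
Taking $z=-\chi_{ij}x/y$ gives
$$
\sum_{n=0}^{a+1}\sigma_n\begin{bmatrix}a+1\\ n\end{bmatrix}_ix^ny^{a+1-n}=\prod_{k=0}^a(y-\lambda_kx)=\sigma_{a+1}S(x,y).\tag{4}
$$
Left and right multiplication by an element $b$ commute, so we may substitute them for $x$ and $y$. This yields
$$
\mathsf F_{ij}(b,c)=\sigma_{a+1}\,[b,\dots[b,[b,c]_{\lambda_0}]_{\lambda_1}\dots]_{\lambda_a}.\tag{5}
$$

Now define
$$
u_0=u,\qquad u_{k+1}=[f,u_k]_{\lambda_k},\qquad \rho_k=[e,u_k]_{\lambda_k},\qquad h=[e,f]_v.\tag{6}
$$
By (3), (5) and $B=e+f$,
$$
u_{a+1}=0,\qquad [B,u_k]_{\lambda_k}=u_{k+1}+\rho_k.\tag{7}
$$
The $q$-Jacobi identity
$$
[e,[f,c]_z]_{zv}=v\,[f,[e,c]_z]_{z/v}+[[e,f]_v,c]_{z^2}\tag{8}
$$
holds in any algebra: both sides expand to $efc-z\,ecf-zv\,fce+z^2v\,cfe$. With $c=u_k$ and $z=\lambda_k$ it becomes
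$$
\boxed{\ \rho_{k+1}=v\,[f,\rho_k]_{\lambda_{k-1}}+[h,u_k]_{v^{2k-a}}\ }\tag{9}
$$
Finally, (2) shows that $h=0$ unless $\tau i=i$, and that $\rho_0=0$ unless $\tau i=j$.

## 5. The relations hold

Relations (R1) are immediate, because $\langle\mu,(\tau i)'\rangle=-\langle\mu,i'\rangle$ for $\mu\in Y^\imath$.

### The case $\tau i\notin\{i,j\}$

Here $h=\rho_0=0$, so every $\rho_k$ vanishes by (9). Then (5) and (7) give $\mathsf F_{ij}(B,u)=\sigma_{a+1}u_{a+1}=0$. Adding the two rows gives (R2).

### The case $\tau i=i$

Here $\rho_0=0$. Consider the central element
$$
\kappa=-\frac{\varsigma_iq_i\tilde J_i}{(\pi_iq_i-q_i^{-1})^2}.
$$
By (2), in both rows $h$ equals $(1-v)\kappa$ plus a scalar multiple of $\tilde K_i^{-2}$. The element $u_k$ has weight $-(j+ki)$ in row $(+)$ and $\tau j+ki$ in row $(-)$. Hence $\tilde K_i^{-2}u_k=v^{2k-a}u_k\tilde K_i^{-2}$ in both rows, and $\tilde K_i^{-2}$ drops out of (9):
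$$
\rho_{k+1}=v\,[f,\rho_k]_{\lambda_{k-1}}+\kappa(1-v)(1-v^{2k-a})u_k.\tag{10}
$$
Put $u_{-1}=0$. Induction on $k$ gives
$$
\rho_k=\kappa(1-v^k)(1-v^{k-1-a})\,u_{k-1},\tag{11}
$$
the inductive step being
$$
v(1-v^k)(1-v^{k-1-a})+(1-v)(1-v^{2k-a})=(1-v^{k+1})(1-v^{k-a}).
$$
Let $L$ and $R$ denote left and right multiplication by $B$. By (7) and (11),
$$
u_{k+1}=(L-\lambda v^kR)\,u_k-\kappa(1-v^k)(1-v^{k-1-a})\,u_{k-1}.\tag{12}
$$
This is the recurrence of §3, evaluated at the commuting operators $\kappa,L,R$. Therefore
$$
P_{a+1}(L,R)\,u=u_{a+1}=0.
$$
In both rows, $-\kappa(v^r-2+v^{-r})=\pi_i^r\varsigma_iq_i[r]_i^2\tilde J_i$. So $D_{n,\varepsilon}(B)=[n]_i^!\,B^{(n)}_{i,\varepsilon}$ by (1). The Lemma and (4) now give
$$
\sum_{n=0}^{a+1}\sigma_nB_{i,a+\varepsilon}^{(n)}\,u\,B_{i,\varepsilon}^{(a+1-n)}=0
$$
for either $\varepsilon$. Adding the two rows gives (R3).

### The case $\tau i=j$

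Here $h=0$, that is, $ef=vfe$. By (2), $\rho_0=c(Z-W)$, where $W=W_i=W_j$ and
$$
(c,Z)=(\gamma_i,\,Z_i)\ \text{ in row }(+),\qquad (c,Z)=(-\pi_iq_i^a\gamma_j,\,Z_j)\ \text{ in row }(-).
$$
Since $p(j)=p(i)$, in row $(\pm)$ we have $v/\lambda=q_i^{\pm(2+a)}$ and $\lambda v=q_i^{\pm(2-a)}$. Comparing weights gives
$$
Zf=(v/\lambda)fZ,\qquad Ze=(v/\lambda)eZ,\qquad Wf=\lambda v\,fW,\qquad We=(\lambda v)^{-1}eW.
$$
Consequently, for $n\ge0$ and $k\in\mathbb Z$,
$$
\begin{aligned}
{}[f,Z]_{\lambda_{-1}}&=0, &\qquad [B,B^nZ]_{\lambda_k}&=(1-v^{k+1})B^{n+1}Z,\\
[e,f^{n}W]_{\lambda_{n+1}}&=0, & [f,f^nW]_{\lambda_k}&=(1-v^{k+1-a})f^{n+1}W.
\end{aligned}\tag{13}
$$
From (9) and (13),
$$
\rho_k=-c\,v^k(v^{-a};v)_k\,f^kW\qquad(k\ge1).\tag{14}
$$

Let $b_0=u$ and $b_{k+1}=[B,b_k]_{\lambda_k}$. We claim that, for $k\ge1$,
$$
b_k=u_k+c\,\frac{1-v^k}{1-v}\Big((v;v)_{k-1}B^{k-1}Z-(v^{1-a};v)_{k-1}f^{k-1}W\Big).\tag{15}
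$$
For $k=1$ this is (7). For the inductive step, apply $[B,\,\cdot\,]_{\lambda_k}$ and use (7), (13) and (14). The $Z$-term is immediate. The two $W$-terms combine as required, because
$$
(1-v^k)(1-v^{k+1-a})+v^k(1-v)(1-v^{-a})=(1-v^{k+1})(1-v^{k-a}).
$$

Take $k=a+1$ in (15). We have
$$
u_{a+1}=0,\qquad (v^{1-a};v)_a=\delta_{a,0},\qquad \frac{1-v^{a+1}}{1-v}=q_i^{\pm a}[a+1]_i\ \text{ in row }(\pm).
$$
By (5), $b_{a+1}=\sigma_{a+1}\mathsf F_{ij}(B,u)$. Adding the two rows, we obtain
$$
\begin{aligned}
\sigma_{a+1}(\pi_iq_i-q_i^{-1})\frac{\mathsf F_{ij}(B_i,B_j)}{[a+1]_i^!}
={}&B_i^{(a)}\Big((\chi_{ii};\chi_{ii})_a\,\varsigma_iZ_i-\pi_iq_i^{-a}(\chi_{ii}^{-1};\chi_{ii}^{-1})_a\,\varsigma_jZ_j\Big)\\
&-\delta_{a,0}(\varsigma_i-\pi_i\varsigma_j)W .
\end{aligned}
$$
Here $\sigma_{a+1}=(-1)^{a+1}\pi_i^{1+\binom{a+1}2}$. So (R4) holds if and only if the last term vanishes. This happens for all such pairs $i,j$ exactly when (P) holds, which also proves the converse assertion of the theorem.

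## 6. The relations suffice

Assume (P), and let $A$ be the algebra presented by (R1)–(R4). By §5 there is a surjection $\phi:A\to\mathbf U^\imath$ that matches the generators.

Let $\Gamma\subset\mathbf U^\times$ be the group generated by the $\tilde J_i$ and the $K_\mu$ with $\mu\in Y^\imath$. By (T) it is a subgroup of $Y/2Y\times Y$. By (R1), a monomial of $A$ in these generators depends only on its image in $\Gamma$, so we may regard $\Gamma$ as a subset of $A$.

Let $A_n$ be the span of the elements $B_\omega g$, where $g\in\Gamma$ and $\omega$ is a word of length at most $n$. By (R1), $A=\bigcup_nA_n$ and $A_mA_n\subseteq A_{m+n}$.

Each of (R2)–(R4) shows that $\mathsf F_{ij}(B_i,B_j)$, a combination of words of length $a+2$, lies in $A_{a+1}$. Take $\mathcal W$ as in (T). In the free algebra, a word of length $n$ is a combination of words of length $n$ from $\mathcal W$, plus a degree $n$ element of the Serre ideal. That last element maps into $A_{n-1}$. By induction on $n$, the elements
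$$
B_\omega g\qquad(\omega\in\mathcal W,\ g\in\Gamma)
$$
span $A$.

Grade $\mathbf U$ by $\deg F_i=1$, $\deg E_i=-1$ and $\deg J_\mu=\deg K_\mu=0$. Then $\phi(B_\omega g)$ equals $F_\omega g$ plus terms of lower degree. By (T), these images are linearly independent. Hence $\phi$ is injective, and the theorem is proved. ∎
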